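\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\title{Obstructor dimension without configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\G{{\Gamma}}
\def\obdim{\operatorname{obdim}}
\def\updim{\operatorname{updim}}
\def\cone{\operatorname{cone}}
\def\supp{\operatorname{supp}}
\def\cross{\operatorname{cr}}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Bestvina, Kapovich and Kleiner
that the obstructor dimension of a group is a lower bound for its uniformly
proper dimension and its action dimension. An explicit embedding moves the
problem from a contractible manifold to Euclidean space, where it is settled
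by counting crossings mod 2.
\end{abstract}

\section{Introduction}

In \cite{bkk} Bestvina, Kapovich and Kleiner turned van Kampen's embedding
obstruction \cite{vk} into an invariant of a finitely generated group $\G$,
the {\it obstructor dimension} $\obdim\G$. They compared it with the {\it
uniformly proper dimension} $\updim\G$, the least dimension of a contractible
manifold that contains a suitably controlled copy of $\G$ (see Definitions
\ref{obdim} and \ref{updim}). The purpose of this note is to give a simpler
proof of their main theorem.

\begin{thm}\cite{bkk}\label{main}
Let $\G$ be a finitely generated group. Then $\obdim\G\leq\updim\G$. Moreover,
every contractible manifold on which $\G$ acts properly discontinuously has
dimension at least $\obdim\G$.
\end{thm}

\noindent For example, a product of $n$ nonabelian free groups has obstructor
dimension $2n$, so it has no such action on $\R^{2n-1}$.

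The original proof has three steps that use algebraic topology. Van Kampen's
intersection number is identified with a characteristic number of a double
cover. The space of unordered pairs of distinct points of a contractible
$n$-manifold $W$ is shown to have the homotopy type of $\R P^{n-1}$. Finally, a
degree argument yields the Linking Lemma. The later treatments known to us also
go through configuration spaces: see Yoon's generalization \cite{yoon}, the
accounts in \cite{dls} and \cite{schreve}, and Banerjee's approach by
equivariant coarse cohomology \cite{banerjee}.

We omit all three steps. Instead we observe that for every compact
$C\subset W$ there is an $N$ such that $C\times[0,1]^N$ embeds in $\R^{n+N}$.
The size of $N$ does not matter, because coning an obstructor complex $N$ times
makes up for the $N$ new coordinates. The proof is self-contained and applies
to topological manifolds of every dimension. It uses partitions of unity and
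piecewise linear approximation, but no homology groups, homotopy groups or
bundles.

The embedding of $C\times[0,1]^N$ is a weak form of known results. Much more is
true for PL manifolds, by McMillan--Zeeman \cite{mz} and Stallings
\cite{stallings}, and for topological manifolds such embeddings come from the
theory of microbundles \cite{milnor}, \cite{cl}. Our direct construction
combines Klee's shearing trick \cite{klee} with the way a homotopy is cut into
small steps in the proof of the covering homotopy theorem
\cite[\S11]{steenrod}. The Cone Lemma and the extension over skeleta in Section
\ref{section:main} are from \cite{bkk}, and we prove both below. Counting
overcrossings in a projection is a classical device; see \cite{skopenkov} for
related inductions on dimension. What we believe to be new is the reduction of
Theorem \ref{main} to Euclidean space by these means.

\section{Obstructor complexes}

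Let $K$ be a finite simplicial complex. A {\it cell} is a product
$\sigma\times\tau$ of two disjoint simplices of $K$, and a {\it $k$-chain} is a
formal sum of $k$-dimensional cells with coefficients in $\Z_2$. The boundary
$\partial$ takes a cell to the sum of its facets, and $T$ interchanges the two
factors.

A map $f:K\to\R^k$ is {\it generic} if it is linear on the simplices of some
subdivision $K'$, and the coordinates of the images of the vertices of $K'$ are
algebraically independent over $\mathbb Q$. Every continuous map is a uniform
limit of generic ones. A generic map stays generic when we drop a coordinate or
restrict to a subcomplex. A {\it crossing} of $f$ is a pair $(x,y)$ with
$f(x)=f(y)$.

Any $k+1$ or fewer vertices of $K'$ have affinely independent images. Hence a
cell of $K'$ of dimension $<k$ contains no crossing. In any cell of $K'$ the
crossings are the solutions of $k$ affine equations. It follows that a $k$-cell
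of $K'$ contains at most one crossing, which is an interior point. It then
follows that the crossings in a $(k+1)$-cell of $K'$, if there are any, form a
segment that joins interior points of two facets. For a $k$-chain $X$ we write
$\cross_f(X)\in\Z_2$ for the parity of the number of crossings in the cells of
$X$.

\begin{definition}\label{obstructor}
A finite complex $K$ with $\dim K\leq m$ is an {\it $m$-obstructor complex} if
it has an $m$-chain $\Sigma$ with the following properties, where
$\tilde\Sigma=\Sigma+T\Sigma$.
\begin{enumerate}
\item $\partial\tilde\Sigma=0$.
\item $\cross_f(\Sigma)=1$ for some (equivalently, every) generic
  $f:K\to\R^m$.
\item For each $m$-simplex $\sigma$, the number of vertices $v$ for which
  $\sigma\times v$ occurs in $\tilde\Sigma$ is even.
\end{enumerate}
\end{definition}

This is \cite[Definition 4]{bkk}, with an order chosen for each of the
unordered pairs of simplices used there. A general position map can be made
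generic by a small move of the vertices, which does not change the count in
item 2.

\subsection{Basic properties}

\begin{lemma}[The Crossing Lemma]\label{crossing}
Let $(f,g):K\to\R^k\times\R$ be generic. If $X$ is a $(k+1)$-chain and $Y$ is a
$k$-chain with $\partial X=Y+TY$, then $\cross_{(f,g)}(X)=\cross_f(Y)$.
\end{lemma}

\begin{proof}
After subdividing $K$, $X$ and $Y$, we may assume that $(f,g)$ is linear on
simplices. Call a crossing $(x,y)$ of $f$ an {\it overcrossing} if $g(x)>g(y)$.
In a $(k+1)$-cell, the crossings of $f$ form a segment or the empty set. The
function $g(x)-g(y)$ is affine on this segment, and it is nonzero at the
endpoints because $(f,g)$ has no crossings in $k$-cells. So it has one zero if
exactly one endpoint is an overcrossing, and no zero otherwise. Summing over
the cells of $X$, we see that $\cross_{(f,g)}(X)$ is the parity of the number
of overcrossings in $\partial X=Y+TY$. For each crossing $(x,y)$ of $f$ in $Y$,
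exactly one of $(x,y)$ and $(y,x)$ is an overcrossing.
\end{proof}

The lemma also shows why ``some'' and ``every'' agree in item 2. Since $T$
fixes no cell, every $T$-invariant chain has the form $Y+TY$. By item 1 and
$\partial\partial=0$, we can therefore choose chains
$X_m=\Sigma,X_{m-1},\dots,X_0$ with $\partial X_j=X_{j-1}+TX_{j-1}$, as in the
definition of Yang's index \cite{yang}. Dropping the coordinates of $f$ one at
a time, we find that $\cross_f(\Sigma)$ is the parity of the number of cells in
$X_0$. This does not depend on $f$.

Let $cK$ denote the simplicial cone on $K$, and $a$ its apex.

\begin{lemma}[The Cone Lemma]\label{cone}
The cone on an $m$-obstructor complex $K$ is an $(m+1)$-obstructor complex.
\end{lemma}

\begin{proof}
Let $\Sigma'$ be the sum of the cells $\sigma\times c\tau$, where
$\sigma\times\tau$ runs over the cells of $\tilde\Sigma$. We have
$$
\partial(\sigma\times c\tau)=\sigma\times\tau+
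(\partial\sigma\times c\tau+\sigma\times c\,\partial\tau),
$$
with an additional term $\sigma\times a$ when $\tau$ is a vertex. The terms in
parentheses sum to zero by item 1, and the additional terms sum to zero by item
3. Thus
$$
\partial\Sigma'=\tilde\Sigma=\Sigma+T\Sigma .
$$
Item 1 for $\Sigma'$ follows at once, and item 2 follows from the Crossing
Lemma. For item 3, an $(m+1)$-simplex of $cK$ has the form $c\tau$ with
$\dim\tau=m$, and $c\tau\times v$ occurs in $\Sigma'+T\Sigma'$ exactly when
$\tau\times v$ occurs in $\tilde\Sigma$.
\end{proof}

A continuous map defined on a finite complex is an {\it almost embedding} if
disjoint simplices have disjoint images. An $m$-obstructor complex has no
almost embedding in $\R^m$. Indeed, a close generic approximation would again
be an almost embedding, contrary to item 2.

\subsection{Contractible manifolds}

Manifolds are topological, Hausdorff and second countable, and they may have
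boundary. A {\it chart} in an $n$-manifold is an open subset identified with
$\R^n$.

\begin{lemma}[The Flattening Lemma]\label{flat}
Let $C$ be a compact subset of a contractible $n$-manifold $W$. Then
$C\times[0,1]^N$ embeds in $\R^{n+N}$ for some $N$.
\end{lemma}

The idea is to push $C$ to a point, one chart at a time, and to record the
displacements in the extra coordinates so that the pushes can be undone.

\begin{proof}
By attaching an open collar we may assume that $W$ has no boundary. Let
$H:C\times[0,1]\to W$ be a homotopy from the inclusion to a constant map with
value $o$. By the Lebesgue number lemma, there are a partition of unity
$\lambda_1,\dots,\lambda_q$ on $C$ and an integer $M$ such that each set
$H(\supp\lambda_i\times[\frac{l-1}M,\frac lM])$, $1\leq l\leq M$, lies in a
chart. Write down the list $\lambda_1/M,\dots,\lambda_q/M$ a total of $M$
times. For $0\leq j\leq k=qM$, let $t_j$ be the sum of the first $j$ entries,
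and put $f_j(x)=H(x,t_j(x))$. Then $f_0$ is the inclusion and $f_k\equiv o$. If
$S_j$ is the support of the $j$th entry, then $f_{j-1}$ and $f_j$ agree outside
$S_j$, and both map $S_j$ into one chart $U_j$.

Define $u_j:C\to\R^n$ to be $f_j-f_{j-1}$ on $S_j$, computed in $U_j$, and $0$
elsewhere. It is continuous, since $f_j=f_{j-1}$ on the frontier of $S_j$ in
$C$. Fix $R>\sqrt n+\max_{j,x}|u_j(x)|$. Choose a compactly supported
$\frac1R$-Lipschitz function $\beta_j:U_j\to[0,1]$ that equals $1$ on
$f_{j-1}(S_j)$. For $p\in\R^n$ with $|p|<R$, define a push $P_j^p:W\to W$ by
$$
P_j^p(y)=y+\beta_j(y)\,p\quad\text{for }y\in U_j,\qquad
P_j^p(y)=y\quad\text{for }y\notin U_j.
$$
This is continuous in $(p,y)$. It is injective in $y$, because it preserves
$U_j$ and $y\mapsto\beta_j(y)p$ has Lipschitz constant $<1$. By construction,
$P_j^{u_j(x)}$ sends $f_{j-1}(x)$ to $f_j(x)$.

Put $N=nk$ and $u=(u_1,\dots,u_k):C\to\R^N$. For $p=(p_1,\dots,p_k)$ with all
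$|p_j|<R$, put $P^p=P_k^{p_k}\circ\cdots\circ P_1^{p_1}$. Then $P^{u(x)}(x)=o$
for all $x\in C$. Consider the continuous map
$$
E:C\times[0,1]^N\to W\times\R^N,\qquad
E(x,v)=\big(P^{u(x)+v}(x),\ u(x)+v\big).
$$
It is injective: the second component gives $p=u(x)+v$, the first then gives
$x$ since $P^p$ is injective, and $v=p-u(x)$. Moreover, $E(C\times\{0\})$ lies
in $\{o\}\times\R^N$. Let $U$ be a chart containing $o$. By compactness, $E$
embeds $C\times[0,\epsilon]^N$ in $U\times\R^N=\R^{n+N}$ for some $\epsilon>0$.
\end{proof}

\begin{prop}\label{finite}
Let $K$ be an $m$-obstructor complex and $W$ a contractible $n$-manifold. If
there is an almost embedding $F:cK\to W$, then $n\geq m+2$.
\end{prop}

\begin{proof}
Let $E:F(cK)\times[0,1]^N\to\R^{n+N}$ be an embedding given by the Flattening
Lemma. Form $L$ by coning $cK$ a further $N$ times, with new vertices
$a_1,\dots,a_N$. Let $s_i:L\to[0,1]$ be the barycentric coordinate of $a_i$,
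and let $\pi:L\to cK$ be the simplicial retraction that sends every $a_i$ to
$a$. We claim that
$$
x\mapsto E\big(F(\pi(x)),s_1(x),\dots,s_N(x)\big)
$$
is an almost embedding $L\to\R^{n+N}$. Suppose that $x$ and $y$ lie in disjoint
simplices and have the same image. Each $a_i$ is missing from one of the two
simplices, so $s_i(x)=s_i(y)=0$. Thus $x$ and $y$ lie in disjoint simplices of
$cK$ and $F(x)=F(y)$, which is impossible. This proves the claim.

By the Cone Lemma, $L$ is an $(m+1+N)$-obstructor complex. Therefore
$n+N>m+1+N$.
\end{proof}

\section{The main theorem}\label{section:main}

We recall the remaining definitions from \cite{bkk}. Give $\G$ a left-invariant
word metric $d$. Let $\cone(K)=K\times[0,\infty)/K\times\{0\}$, triangulated so
that $\cone(\sigma)$ is a subcomplex for each simplex $\sigma$ of $K$. A map
$\alpha:\cone(K)^{(0)}\to\G$ is {\it proper} if it is finite-to-one, and {\it
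Lipschitz} if the images of adjacent vertices are a uniformly bounded distance
apart. It is {\it expanding} if, for all disjoint simplices $\sigma,\tau$ of
$K$ and all $D$, the images of $\cone(\sigma)^{(0)}$ and $\cone(\tau)^{(0)}$
are more than $D$ apart once finitely many vertices are discarded.

\begin{definition}\label{obdim}
Set $\obdim\G=0$ if $\G$ is finite and $\obdim\G=1$ if $\G$ is 2-ended. In all
other cases $\obdim\G$ is the supremum of the numbers $m+2$ for which there are
an $m$-obstructor complex $K$, a triangulation as above, and a proper,
Lipschitz, expanding map $\cone(K)^{(0)}\to\G$.
\end{definition}

\begin{definition}\label{updim}
Consider contractible manifolds $W$ with a proper metric $d_W$ and a Lipschitz
map $g:\G\to W$ such that
\begin{itemize}
\item $d_W(g(\gamma),g(\gamma'))\geq\phi(d(\gamma,\gamma'))$ for some function
  $\phi$ tending to infinity, and
\item for some function $\rho$, each ball of radius $r$ about a point of
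  $g(\G)$ is null-homotopic in the concentric ball of radius $\rho(r)$.
\end{itemize}
Then $\updim\G$ is the least dimension of such a $W$, or $\infty$ if there is
none.
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W$ be a contractible $n$-manifold that either is as in Definition
\ref{updim} or carries a properly discontinuous action of $\G$. We must show
that $n\geq\obdim\G$. For $\gamma\in\G$ and $r=1,2,\dots$ define
$B_r(\gamma)\subset W$ as follows. In the first case it is the ball of radius
$r$ about $g(\gamma)$. In the second case it is $\gamma C_r$, where
$C_1\subset C_2\subset\cdots$ are nonempty compact sets whose interiors cover
$W$. These sets have two properties.
\begin{enumerate}
\item[(a)] For each $r$ there is $r'\geq r$ such that, for all $\gamma$, the
  set $\bigcup_{d(\gamma,\gamma')\leq r}B_r(\gamma')$ lies in $B_{r'}(\gamma)$
  and is null-homotopic there.
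\item[(b)] For each $r$ there is $D$ such that
  $B_r(\gamma)\cap B_r(\gamma')=\emptyset$ whenever $d(\gamma,\gamma')>D$.
\end{enumerate}
In the first case, (a) comes from the Lipschitz bound and $\rho$, and (b) comes
from $\phi$. In the second case, it suffices to check (a) for $\gamma=1$, where
it holds because a null-homotopy of a compact set has compact image; and (b) is
proper discontinuity.

If $\G$ is infinite, then (b) shows that $W$ is not a point, so $n\geq1$. This
settles the finite and 2-ended cases. Now let $K$ be an $m$-obstructor complex
and let $\alpha:\cone(K)^{(0)}\to\G$ be proper, Lipschitz and expanding. By
Proposition \ref{finite}, it is enough to find an almost embedding $cK\to W$.

We first construct a continuous map $G:\cone(K)\to W$ and a number $r$ such
that
\begin{equation}\label{control}
G(s)\subset\bigcup_{v\in s^{(0)}}B_r(\alpha(v))
\quad\text{for every simplex $s$ of $\cone(K)$.}
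\end{equation}
Start with $r$ at least the Lipschitz bound for $\alpha$, and choose
$G(v)\in B_r(\alpha(v))$ for each vertex $v$. Suppose that $G$ is defined and
satisfies (\ref{control}) on the $j$-skeleton. If $s$ is a $(j+1)$-simplex and
$v$ is one of its vertices, then by (a) the map $G|\partial s$ extends to a map
$s\to B_{r'}(\alpha(v))$. So (\ref{control}) holds on the $(j+1)$-skeleton with
$r'$ in place of $r$. The construction ends after $\dim K+1$ steps. Let $D$ be
given by (b) for the final value of $r$.

Let $\sigma,\tau$ be disjoint simplices of $K$. We allow $\tau$ to be empty, in
which case $\cone(\tau)$ is the apex. Only finitely many pairs of vertices
$v\in\cone(\sigma)$, $w\in\cone(\tau)$ satisfy $d(\alpha(v),\alpha(w))\leq D$.
Indeed, since $\alpha$ is expanding, one member of each such pair lies in a
fixed finite set. Since $\alpha$ is proper and balls in $\G$ are finite, this
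leaves finitely many choices for the other member.

Suppose now that $x\in\cone(\sigma)$ and $G(x)\in G(\cone(\tau))$. By
(\ref{control}) and (b), $x$ lies in the closed star of the first vertex of
such a pair. These finitely many stars are compact, and $K$ has finitely many
simplices. Hence, for $t$ large enough,
$$
G(\sigma\times\{t\})\cap G(\cone(\tau))=\emptyset
$$
for all $\sigma,\tau$ as above. Identify $cK$ with
$K\times[0,t]/K\times\{0\}$. Of any two disjoint simplices of $cK$, one has the
form $\sigma\times\{t\}$, and the other lies in $\cone(\tau)$ for some $\tau$
disjoint from $\sigma$. So $G|cK$ is an almost embedding, and $n\geq m+2$.
\end{proof}

\section{Questions}

Theorem \ref{main} has two refinements that we have not treated here.

\medskip
\noindent 1. Yoon \cite{yoon} replaces $\cone(K)$ by more general contractible
complexes. Can his bound also be reduced to a count in Euclidean space?

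\medskip
\noindent 2. Schreve \cite{schreve} improves the bound for actions by using
finite groups of symmetries of $K$. Is there an equivariant Flattening Lemma
that recovers this improvement?

\end{document}
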